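\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DHJ}{\mathrm{DHJ}}
\newcommand{\MDHJ}{\mathrm{MDHJ}}

\begin{document}

\title{A short proof of the density Hales--Jewett theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density Hales--Jewett theorem says that a subset of $\{1,\dots,k\}^n$ of
density $\delta$ contains a combinatorial line once $n$ is large in terms of
$k$ and $\delta$. Furstenberg and Katznelson proved it using ergodic theory.
Polymath found a combinatorial proof, which was then simplified by Dodos,
Kanellopoulos and Tyros. We give a considerably shorter one. It needs no
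colouring theorem, no equal-slices measure and no tiling by subspaces, and it
proves the multidimensional theorem at the same time. The idea is that the
points of a suitable random line belong to an extremal set almost
independently. The argument also recovers Polymath's bounds: for $k=3$ it gives
a tower of height $O(1/\delta^2)$, and each further letter costs one level of
the Ackermann hierarchy.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The results to be proved}

Write $[k]$ for $\{1,\dots,k\}$. Take a string of length $n$ made up of letters
from $[k]$ and at least one copy of a \emph{wildcard} $*$. Replacing all the
wildcards by $1$, then all of them by $2$, and so on, produces $k$ points of
$[k]^n$, which are said to form a \emph{combinatorial line}. For instance, when
$k=3$ the string $(2,*,1,*)$ gives the line
\[
\{(2,1,1,1),\ (2,2,1,2),\ (2,3,1,3)\}.
\]
Hales and Jewett \cite{HJ63} showed that if $[k]^n$ is coloured with a fixed
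number of colours and $n$ is large, then some colour class contains a line.
Furstenberg and Katznelson \cite{FK91} showed that all one needs to know about
the class is that its \emph{density} $\mu(A)=|A|/k^n$ is not small.

\begin{theorem}\label{thm:dhj}
For each positive integer $k$ and each $\delta\in(0,1]$ there is a least
positive integer $\DHJ(k,\delta)$ such that, whenever $n\geq\DHJ(k,\delta)$,
every $A\subset[k]^n$ with $\mu(A)\geq\delta$ contains a combinatorial line.
\end{theorem}

Reading points as numbers in base $k$ turns lines into arithmetic progressions,
so this includes Szemer\'edi's theorem \cite{Sze75}.

Our aim is to prove Theorem \ref{thm:dhj} as simply as we can, while keeping
the bounds that Polymath \cite{Pol12} obtained for it. Let $g^{(h)}$ denote the
$h$-fold iterate of a function $g$, and define the Ackermann hierarchy by
$A_1(n)=2n$ and $A_k(n)=A_{k-1}^{(n)}(1)$. Then $A_2(n)=2^n$, and $A_3(n)$ is a
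tower of $2$s of height $n$.

\begin{theorem}\label{thm:bound}
For each $k\geq3$ there is a constant $C_k$ such that
\[
\DHJ(k,\delta)\leq A_k\bigl(C_k\lceil1/\delta\rceil^{k-1}\bigr).
\]
In particular, $\DHJ(3,\delta)$ is at most a tower of $2$s of height
$O(1/\delta^2)$.
\end{theorem}

For $k=3$ this is the bound of \cite{Pol12}. For $k\geq4$ it is a little better
than the one described there, which is roughly $A_k(A_{k-1}(1/\delta))$.

\subsection{Earlier proofs, and the reason for giving another}

The original proof, and a later one by Austin \cite{Aus11}, are infinitary.
Polymath's combinatorial proof, which is modelled on an argument of Ajtai and
Szemer\'edi \cite{AS74}, has two halves. The first shows that a dense set with
no line correlates with an intersection of \emph{insensitive} sets, that is,
sets that cannot tell two of the letters apart. (This notion goes back to
Shelah \cite{She88}.) For this one needs a dense subset of $[k-1]^n$ to contain
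a positive proportion of all lines, which is arranged by passing to the
equal-slices measure and back. The second half almost partitions such an
intersection into subspaces. The simplest proof we know of is that of Dodos,
Kanellopoulos and Tyros \cite{DKT14}. They keep the second half, and in the
first they replace the equal-slices measure by an appeal to the
Graham--Rothschild theorem \cite{GR71}.

Here the first half is replaced by a direct calculation with one explicit
random line (Section \ref{sec:count}). The second is replaced by an inequality
that can be proved without constructing a partition (Lemma \ref{lem:one}).
There is no need to show beforehand that dense subsets of $[k-1]^n$ contain
many lines, or to deduce the multidimensional theorem separately, and the
induction starts from the trivial case $k=1$. The whole proof of Theorem
\ref{thm:dhj} runs from Section \ref{sec:sections} to \S\ref{sec:end}, and
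quotes no other result.

Several of the ingredients are borrowed. Lemmas \ref{lem:sections} and
\ref{lem:contains} are essentially Lemma 4 and Corollary 5 of \cite{DKT14}.
Lemma \ref{lem:one} is a dual form of Polymath's partition lemma, and rests on
the same observation: one can delete subspaces from an insensitive set so that
its sections stay insensitive. Treating an intersection one set at a time, and
splitting its complement into further intersections, also come from
\cite{Pol12}. The closest relative of Section \ref{sec:count} is a theorem of
Dodos and Tyros \cite{DT21}: in a stationary family of events indexed by
$[k]^n$, either the events along each line are nearly independent, or there is
a correlation, of polynomial size, with an intersection of insensitive
families. They obtain stationarity from the Graham--Rothschild theorem. What is
new here is the random line, which makes stationarity unnecessary, the direct
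proof of Lemma \ref{lem:one}, and the inequality between extremal densities
(Proposition \ref{prop:main}) to which they lead.

We make no claim to the best bounds. For $k=3$, Bhangale, Khot, Liu and Minzer
\cite{BKLM24} have done much better by analytic methods. A recent preprint of
Shelah \cite{She26} announces a primitive recursive bound for all $k$, by a
different argument that goes through Ramsey's theorem for hypergraphs. We have
not verified that argument and do not use it.

\subsection{Subspaces and the multidimensional theorem}

A \emph{$d$-dimensional subspace} of $[k]^n$ is defined in the same way as a
line, except that there are $d$ wildcards $*_1,\dots,*_d$, each occurring at
least once, to which letters are assigned independently. A $0$-dimensional
subspace is a point. We identify a $d$-dimensional subspace with $[k]^d$, and
note that a subspace of a subspace is a subspace. For $A\subset[k]^m\times[k]^n$
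we write
\[
A_x=\{y:(x,y)\in A\}\qquad\text{and}\qquad A^y=\{x:(x,y)\in A\}
\]
for the \emph{sections} of $A$. Densities and averages over cubes and subspaces
are always taken with respect to the uniform measure.

Call a set \emph{$d$-free} if it contains no $d$-dimensional subspace, and let
$\rho_d(n)$ be the largest density of a $d$-free subset of $[k]^n$. (The value
of $k$ will be clear from the context.) Thus $\rho_0(n)=0$. Sections of a
$d$-free set are $d$-free, so $\rho_d(n)$ is a non-increasing function of $n$.
We shall prove the following statement, of which Theorem \ref{thm:dhj} is the
case $d=1$.

\begin{theorem}\label{thm:mdhj}
For every $k$ and every $d$, $\rho_d(n)\to0$ as $n\to\infty$.
\end{theorem}

We call the case of $k$ letters $\MDHJ_k$, and write $\MDHJ(k,d,\delta)$ for
the least positive $n$ with $\rho_d(n)<\delta$. The statement $\MDHJ_1$ is
trivial, since the one point of $[1]^n$ is a $d$-dimensional subspace for every
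$d\leq n$. From now on $k\geq2$, and $\eps$ and $\eta$ lie in $(0,1]$.

\section{Two letters, and a sketch of the general case}

This section is motivation only. Suppose that $k=2$ and that $\rho_1(n)$ tends
to a limit $\delta>0$. Take a line-free set $A\subset[2]^{2N+1}\times[2]^n$ of
density about $\delta$, with $N$ and $n$ large. We can arrange that every
section $A_x$ has density about $\delta$ as well. Now choose $u,v\in[2]^N$ and
$y\in[2]^n$ at random, and consider the points
\[
(1,\ u,\ 1\dots1,\ y)\qquad\text{and}\qquad(2,\ 2\dots2,\ v,\ y).
\]
They always form a line, and once $y$ is fixed they are independent. Given $y$,
each of them is a random point of an $N$-dimensional subspace, so its chance of
lying in $A$ cannot be much more than $\delta$. Averaged over $y$ this chance
is about $\delta$, so it is about $\delta$ for nearly every $y$. Hence the line
lies in $A$ with probability about $\delta^2$, a contradiction.

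With more letters the points of a line cannot be made independent in this way.
But we can still give the $j$th point a block of coordinates in which it varies
freely, while the $i$th point sees that block only after each $j$ in it has
been changed to an $i$. As a function of this block, the event that the $i$th
point lies in $A$ is then insensitive. We shall show, using $\MDHJ_{k-1}$, that
conditioning on insensitive events cannot push the probability of lying in $A$
much above $\delta$. So once again the points behave almost independently, and
the line lies in $A$ with probability about $\delta^k$.

\section{Making all the sections dense}\label{sec:sections}

\begin{lemma}\label{lem:sections}
Let $L$ and $r$ be positive integers, let $n\geq r+L\lceil k^L/\eps\rceil$ and
let $A\subset[k]^n$. By fixing some initial coordinates (possibly none), we can
restrict $A$ to a set $B\subset[k]^L\times[k]^{n'}$, with $n'\geq r$, such that
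$\mu(B_x)\geq\mu(A)-\eps$ for every $x\in[k]^L$.
\end{lemma}

\begin{proof}
Start with $B=A$. The $k^L$ sections $B_x$ have average density $\mu(B)$. So if
one of them has density less than $\mu(B)-\eps$, then another has density
greater than $\mu(B)+\eps k^{-L}$. In that case, replace $B$ by the latter
section and repeat. Densities are at most $1$, so there are fewer than
$k^L/\eps$ replacements, and at least $r+L$ coordinates remain when we stop.
\end{proof}

\section{Insensitive sets cannot raise an average by much}\label{sec:insensitive}

Throughout this section we assume $\MDHJ_{k-1}$.

\begin{definition}
For $x\in[k]^n$, let $x^{j\to i}$ be the result of changing each $j$ in $x$ to
an $i$. If $i\neq j$, a set $D\subset[k]^n$ is \emph{$ij$-insensitive} if
whether $x$ belongs to $D$ depends only on $x^{j\to i}$. A set is
\emph{insensitive} if it is $ij$-insensitive for some $i\neq j$.
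\end{definition}

The complement of an $ij$-insensitive set is $ij$-insensitive, and so is its
restriction to any subspace.

\subsection{A dense insensitive set contains a large subspace}

\begin{lemma}\label{lem:contains}
For every $r\geq1$ and $\eta$ there is an $m$ such that each insensitive set
$D\subset[k]^m$ with $\mu(D)\geq\eta$ contains an $r$-dimensional subspace.
\end{lemma}

\begin{proof}
By symmetry we may assume that the two letters are $k-1$ and $k$. Let
$L=\MDHJ(k-1,r,\eta/2)$ and $m=1+L\lceil2k^L/\eta\rceil$. Lemma
\ref{lem:sections} gives a restriction $B$ of $D$ with $\mu(B_x)\geq\eta/2$ for
every $x\in[k]^L$. Averaging over just those $x$ that lie in $[k-1]^L$, we find
a $y$ such that $B^y\cap[k-1]^L$ has density at least $\eta/2$ in $[k-1]^L$.
This set contains an $r$-dimensional subspace of $[k-1]^L$. Since $B^y$ is
insensitive, we remain inside it if the wildcards are allowed to take the value
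$k$ as well.
\end{proof}

\subsection{Multiplying by one insensitive set}

Let us call a function $f\colon[k]^n\to(-\infty,1]$ \emph{$r$-small} if its
average over every $r$-dimensional subspace is at most $0$. The restriction of
an $r$-small function to a subspace is $r$-small. The example to keep in mind
is $1_A-\rho_d(r)$, where $A$ is $d$-free.

\begin{lemma}\label{lem:one}
For every $r\geq 1$ and $\eps$ there is an integer $F(r)=F(r,\eps)$ such that if
$f$ is $r$-small and $D$ is insensitive, then $f1_D-\eps$ is $F(r)$-small.
\end{lemma}

\begin{proof}
Let $\eta=\eps/3$, take $m$ from Lemma \ref{lem:contains}, and set
$c=\eta^2k^{-m}$ and $F(r)=m\lceil1/c\rceil$. Given an $r$-small function $f$
and an $ij$-insensitive set $D$ on the same cube, call $\E(f-\eta)1_D$ the
\emph{score} of the pair $(f,D)$. The score is at most $\mu(D)$, and hence at
most $1$.

If the lemma fails, then by restricting to a subspace we obtain a pair on
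$[k]^{F(r)}$ with score at least $2\eta$. We shall show that from any pair on
$[k]^n$ with $n\geq m$ and score at least $2\eta$, we can make a pair on
$[k]^{n-m}$ whose score is greater by at least $c$. Doing this $\lceil1/c\rceil$
times gives a score above $1$, which is impossible.

Write points as $(x,y)\in[k]^m\times[k]^{n-m}$. Since $\mu(D)\geq2\eta$, the
proportion of $y$ with $\mu(D^y)\geq\eta$ is at least $\eta$. For each such
$y$, the insensitive set $D^y$ contains an $r$-dimensional subspace. Let $V^y$
be the first one, in some fixed ordering of the subspaces of $[k]^m$. For all
other $y$ let $V^y=\emptyset$. Now delete all the sets $V^y\times\{y\}$ from
$D$, and call what is left $D'$.

The deleted set has density at least $\eta k^{-m}$. It is a disjoint union of
$r$-dimensional subspaces, so the average of $f-\eta$ over it is at most
$-\eta$. Therefore
\[
\E(f-\eta)1_{D'}\geq\E(f-\eta)1_D+c.
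\]
The set $D^y$ depends only on $y^{j\to i}$, and $V^y$ is determined by $D^y$.
It follows that each section $D'_x=\{y:x\in D^y\setminus V^y\}$ is
$ij$-insensitive. The left-hand side above is the average over $x$ of the
scores of the pairs $(f(x,\cdot),D'_x)$, so one of these pairs is as required.
\end{proof}

\subsection{Multiplying by several insensitive sets}

\begin{corollary}\label{cor:several}
Let $N=F^{(k-1)}(r)$, with $\eps$ held fixed. If $f$ is an $r$-small function
on $[k]^N$ and $D$ is an intersection of at most $k-1$ insensitive subsets of
$[k]^N$, then $\E f1_D\leq(k-1)\eps$.
\end{corollary}

\begin{proof}
The whole cube is insensitive, so we may write $D=D_1\cap\dots\cap D_{k-1}$.
Put $f_0=f$ and $f_h=f_{h-1}1_{D_h}-\eps$. By Lemma \ref{lem:one} and
induction, $f_h$ is $F^{(h)}(r)$-small. Hence $\E f_{k-1}\leq0$, while
$f_{k-1}\geq f1_D-(k-1)\eps$.
\end{proof}

\section{The points of a random line meet an extremal set almost
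independently}\label{sec:count}

We now carry out the calculation sketched earlier. For a $d$-free set it does
not give an immediate contradiction, but produces a dense $(d-1)$-free set.

\begin{proposition}\label{prop:main}
Assume $\MDHJ_{k-1}$. For every $r\geq1$ and $\eps$ there is an integer $R>r$
such that, for all $d\geq1$,
\begin{equation}\label{eq:main}
\rho_d(r)^k\leq\rho_{d-1}(r)+k\bigl(\rho_d(r)-\rho_d(R)\bigr)+k^3\eps.
\end{equation}
\end{proposition}

\begin{proof}
Take $N$ from Corollary \ref{cor:several}, and let $L=kN+1$ and
$R=r+L\lceil k^L/\eps\rceil$. Write $\delta=\rho_d(r)$ and
$\Delta=\rho_d(r)-\rho_d(R)\geq0$. Apply Lemma \ref{lem:sections} to a largest
$d$-free subset of $[k]^R$. This gives a $d$-free set
$A\subset[k]^L\times[k]^n$, with $n\geq r$, such that
$\mu(A_x)\geq\delta-\Delta-\eps$ for every $x\in[k]^L$. By the definition of
$\delta$, the function $1_A-\delta$ is $r$-small.

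Choose $u_1,\dots,u_k\in[k]^N$ and $y\in[k]^n$ uniformly and independently, and
for $i\in[k]$ set
\[
x_i=\bigl(i,\ u_1^{1\to i},\ u_2^{2\to i},\ \dots,\ u_k^{k\to i}\bigr)\in[k]^L,
\qquad a_i=1_A(x_i,y).
\]
The points $x_1,\dots,x_k$ always form a line. Its wildcards are the first
coordinate and, for each $h$, the places where $u_h$ has the letter $h$. Let
$p_j=\E\,a_1\cdots a_j$, with $p_0=1$. We shall estimate $p_k$ from both sides.

For fixed $u_1,\dots,u_k$, the set of $y$ with $a_1\cdots a_k=1$ is
$(d-1)$-free, because the product of a line and a $(d-1)$-dimensional subspace
is a $d$-dimensional subspace. Hence
\begin{equation}\label{eq:upper}
p_k\leq\rho_{d-1}(n)\leq\rho_{d-1}(r).
\end{equation}

For the lower bound, fix $j\in[k]$. All the sections $A_x$ are dense and $y$ is
independent of $x_j$, so
\begin{equation}\label{eq:mean}
\E(a_j-\delta)\geq-\Delta-\eps.
\end{equation}
Next, condition on $y$ and on every $u_h$ with $h\neq j$. As $u_j$ runs through
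$[k]^N$, the point $(x_j,y)$ runs through an $N$-dimensional subspace, since
$u_j^{j\to j}=u_j$. Thus $a_j-\delta$ is an $r$-small function of $u_j$. If
$i\neq j$, then $a_i$ depends on $u_j$ only through $u_j^{j\to i}$, so $a_i$ and
$1-a_i$ are indicator functions of insensitive sets. Applying Corollary
\ref{cor:several} and then removing the conditioning, we find that
\begin{equation}\label{eq:corr}
\E\,(a_j-\delta)\,a_1\cdots a_{i-1}(1-a_i)\leq(k-1)\eps\qquad(1\leq i<j).
\end{equation}
But $a_1\cdots a_{j-1}=1-\sum_{i<j}a_1\cdots a_{i-1}(1-a_i)$. So subtracting
the inequalities \eqref{eq:corr} from \eqref{eq:mean} gives
\[
p_j-\delta p_{j-1}=\E\,(a_j-\delta)\,a_1\cdots a_{j-1}
\geq-\Delta-\eps-(k-1)^2\eps\geq-\Delta-k^2\eps.
\]
Since $\delta\leq1$, induction on $j$ yields
$p_k\geq\delta^k-k\Delta-k^3\eps$. Together with \eqref{eq:upper}, this is
\eqref{eq:main}.
\end{proof}

\section{Finishing the proof, and the bounds}

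\subsection{From $k-1$ letters to $k$ letters}\label{sec:end}

Assume $\MDHJ_{k-1}$, and let $\lambda_d$ be the limit of the non-increasing
sequence $\rho_d(n)$. In \eqref{eq:main}, let $r\to\infty$ with $\eps$ fixed,
and then let $\eps\to0$. Since $R>r$, the difference $\rho_d(r)-\rho_d(R)$
tends to zero, and we are left with
\[
\lambda_d^k\leq\lambda_{d-1}\qquad(d\geq1).
\]
As $\lambda_0=0$, every $\lambda_d$ is zero. This is $\MDHJ_k$, so Theorems
\ref{thm:mdhj} and \ref{thm:dhj} follow by induction on $k$. \qed

\subsection{A bound for two letters}

It remains to prove Theorem \ref{thm:bound}, which we shall do by iterating
\eqref{eq:main} instead of taking a limit. For a positive integer $s$, write
$M_k(d,s)=\MDHJ(k,d,1/s)$, so that $M_k(0,s)=1$.

For $j\geq2$, say that a function of some positive integer variables has
\emph{level $j$} if it is bounded by a fixed iterate of $A_j$ applied to the
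sum of the variables. Since $A_j$ is increasing and $A_j(n)\geq2^n$, sums,
products, powers and compositions of functions of level $j$ have level $j$. We
shall show that $M_k$ has level $k$. To start the induction we use the familiar
chain argument for Sperner's theorem, much as in \cite{GRS99} and \cite{Pol12}.

\begin{lemma}\label{lem:two}
The function $M_2$ has level $2$.
\end{lemma}

\begin{proof}
Let $r=M_2(d-1,8s^2)$, and let $A\subset[2]^n$ have density at least $1/s$,
where $n=r+8s^216^s$. Lemma \ref{lem:sections}, with $L=4s$ and $\eps=1/(2s)$,
gives a restriction $B\subset[2]^L\times[2]^{n'}$, with $n'\geq r$, whose
sections $B_x$ all have density at least $1/(2s)$. For $1\leq i\leq L$, let
$x_i$ consist of $i$ $2$s followed by $L-i$ $1$s. Any two of these points form
a line.

Let $Z$ be the number of the sets $B_{x_i}$ that contain a random point of
$[2]^{n'}$. Then $\E Z\geq2$, so $\E Z(Z-1)\geq2$ by convexity. Hence two of
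these sets have an intersection of density at least $2/L^2=1/(8s^2)$. This
intersection contains a $(d-1)$-dimensional subspace, so $A$ contains a
$d$-dimensional one. We have shown that
\[
M_2(d,s)\leq M_2(d-1,8s^2)+8s^216^s.
\]
Iterating gives $M_2(d,s)\leq1+dS16^S$, where $S=(8s)^{2^d}$.
\end{proof}

\subsection{Bounds for three or more letters}

Let $k\geq3$, and suppose that $M_{k-1}$ has level $k-1$. Constants below
depend only on $k$. Fix $d,s\geq1$, let $t=4k^3s^k$, and let $R(r)$ be the
integer given by Proposition \ref{prop:main} with $\eps=1/t$. The formulae for
$m$, $F$, $N$ and $R$ build $R(r)$ out of $r$ and $t$ by a bounded number of
sums, products, powers and applications of $M_{k-1}$. So there is a constant
$b$ such that, for all $r$,
\begin{equation}\label{eq:R}
R(r)+t\leq A_{k-1}^{(b)}(r+t).
\end{equation}

Put $r_0=M_k(d-1,4s^k)$, $r_{i+1}=R(r_i)$ and $\alpha_i=\rho_d(r_i)$, and let
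$J=4s^{k-1}$. We claim that $\alpha_J<1/s$. If not, then $\alpha_i\geq1/s$ for
all $i\leq J$. Both $\rho_{d-1}(r_i)$ and $k^3\eps$ are at most $s^{-k}/4$, so
for $i<J$ inequality \eqref{eq:main} gives
$\alpha_{i+1}\leq\alpha_i-\alpha_i^k/(2k)$. By Bernoulli's inequality,
\[
\alpha_{i+1}^{1-k}\geq\alpha_i^{1-k}\Bigl(1+\frac{k-1}{2k}\,\alpha_i^{k-1}\Bigr)
\geq\alpha_i^{1-k}+\frac14.
\]
Then $\alpha_J^{1-k}>J/4=s^{k-1}$, a contradiction.

By the claim and \eqref{eq:R}, we have
$M_k(d,s)\leq r_J\leq A_{k-1}^{(bJ)}(r_0+t)$. Now $r_0+t\leq2^{O(s)}r_0$, and
each application of $A_{k-1}$ at least doubles its argument. So for some
integer constant $C_k$,
\[
M_k(d,s)\leq A_{k-1}^{(C_ks^{k-1})}\bigl(M_k(d-1,4s^k)\bigr).
\]
Let $s_0=s$ and $s_{i+1}=4s_i^k$, so that $4s_i\leq(4s)^{k^i}$. Applying the
last inequality $d$ times, and recalling that $A_{k-1}^{(h)}(1)=A_k(h)$, we
obtain
\[
M_k(d,s)\leq A_k\Bigl(C_k\sum_{i=0}^{d-1}s_i^{k-1}\Bigr)
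\leq A_k\bigl(C_kd(4s)^{k^d}\bigr).
\]
The second bound shows that $M_k$ has level $k$, which completes the induction
begun in Lemma \ref{lem:two}. The first, with $d=1$ and
$s=\lceil1/\delta\rceil$, is Theorem \ref{thm:bound}. \qed

\end{document}
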